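\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gsub}{gsub}
\DeclareMathOperator{\dimv}{\mathbf{dim}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Elementary desingularization of quiver Grassmannians]
{An elementary proof of the desingularization theorem for Dynkin quiver Grassmannians}
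\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cerulli Irelli, Feigin and Reineke desingularize the quiver Grassmannians of a Dynkin quiver by quiver Grassmannians over an auxiliary algebra. We prove their theorem by parametrizing each auxiliary Grassmannian by an open subset of a vector space. The proof uses no extension groups and no Auslander--Reiten theory. It also shows that the auxiliary Grassmannians are irreducible, as those authors conjectured.
\end{abstract}

\maketitle

\section{Introduction}

The subrepresentations of dimension vector $\ee$ of a quiver representation $M$ form a projective variety, the quiver Grassmannian $\Gr_\ee(M)$. These varieties occur in the study of general representations \cite{S} and of cluster algebras \cite{CC}. Even for a Dynkin quiver $\cQ$ they can be singular and reducible. The degenerate flag varieties of type $A$ are singular examples \cite{CFR1}, and Feigin and Finkelberg resolved them by towers of projective line bundles \cite{FF}.

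Cerulli Irelli, Feigin and Reineke \cite{CFR} extended this resolution to all quiver Grassmannians of Dynkin type. They attach to $M$ a module $\wh M$ over an algebra $B_\cQ$, prove that the quiver Grassmannians of $\wh M$ are smooth, and show that suitable connected components of them desingularize $\Gr_\ee(M)$. Most of the work goes into smoothness. Auslander--Reiten sequences show that $B_\cQ$ has global dimension at most two. Explicit resolutions show that $\wh M$ is rigid, of projective and injective dimension at most one. These facts determine the dimensions of the tangent spaces, which are then compared with dimension estimates for varieties of $B_\cQ$-modules.

The theorem was generalized to iterated tilted algebras of Dynkin type by Keller and Scherotzke \cite{KS}, to representation-finite algebras by Crawley-Boevey and Sauter \cite{CBS}, and to gen-finite modules by Pressland and Sauter \cite{PS}. These papers recognize $\wh M$ as an intermediate extension, and \cite{PS} dispenses with the bound on the global dimension. All of them obtain smoothness from the vanishing of extension groups over the auxiliary algebra.

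We give a direct proof of the main results of \cite{CFR}, namely Theorem 7.5 and Corollaries 7.6 and 7.7 there, together with the description of the fibres in Proposition 7.4 there. The varieties and the maps are the same, and the ground field is algebraically closed of any characteristic. Our main result (Theorem \ref{smooth}) is that \emph{every non-empty quiver Grassmannian of $\wh M$ is a smooth irreducible scheme}. It follows that $\Gr_{\dimv\wh N}(\wh M)$ desingularizes the closure of the set of subrepresentations isomorphic to $N$, for every $N\subset M$ (Theorem \ref{main}). In particular, there is no need to select connected components. The irreducibility of $\Gr_{\dimv\wh N}(\wh M)$ was conjectured in \cite[Remark 7.8]{CFR}; we know of no earlier proof.

The proof rests on one observation. Given a dimension vector $\ff$, there are two representations $Z$ and $X$ of $\cQ$ such that the submodules of $\wh M$ of dimension vector $\ff$ are exactly the modules
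\[
\wh a(\Ker\wh b\,),\qquad\text{where $(a,b):Z\to M\oplus X$ is injective and $b$ is surjective.}
\]
Such pairs $(a,b)$ form an open subset of a vector space, which gives irreducibility. The same description holds for infinitesimal families of submodules, which gives smoothness. Beyond basic facts on modules and vector bundles, we use only Gabriel's finiteness theorem and the infinitesimal criterion for smoothness. The structure theory of $B_\cQ$ in \cite{CFR} is neither used nor reproved.

For $\ff=\dimv\wh N$ one has $Z\simeq N\oplus X$, so that $b$ defines an exact sequence $0\to U\to N\oplus X\to X\to 0$. Riedtmann \cite{R} and Zwara \cite{Z1} characterized degenerations of modules by such sequences. The closest precedent for our method that we know of is Zwara's resolution of orbit closures \cite{Z2}, which combines sequences of this kind with varieties of subfunctors of $\Hom$-functors.

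Section \ref{s2} recalls the definition of $\wh M$ and proves the two properties of it that we need. In Section \ref{s3} we construct $X$ and $Z$. Section \ref{s4} contains the parametrization and the desingularization theorem, and Section \ref{s5} gives two examples.

\section{Reminder on the modules $\wh M$ and their Grassmannians}\label{s2}

Let $k$ be an algebraically closed field, $\cQ$ a Dynkin quiver and $A=k\cQ$. Modules are finite dimensional left modules. We write $\otimes$ for $\otimes_k$, $\Hom$ for $\Hom_A$, and $[L,L']$ for $\dim\Hom(L,L')$. The indecomposable projective at a vertex $i$ is $P_i$, so that $\Hom(P_i,L)=L_i$.

A \emph{pair} $(P\subset Q)$ is a projective $A$-module $Q$ with a submodule $P$. A morphism of pairs $(P'\subset Q')\to(P\subset Q)$ is a homomorphism $v:Q'\to Q$ with $v(P')\subset P$. We consider the following pairs $(P_s\subset Q_s)$:
\begin{itemize}
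\item for each vertex $i$ of $\cQ$, the pair $(P_i=P_i)$, with index $s=[i]$;
\item for each isomorphism class of non-projective indecomposables $W$, the pair given by a minimal projective resolution $0\to P_s\to Q_s\to W\to 0$, with index $s=[W]$.
\end{itemize}
By Gabriel's theorem there are finitely many indices $s$. Let $B$ be the opposite of the endomorphism algebra of $\bigoplus_s(P_s\subset Q_s)$. Any pair is the direct sum of a minimal projective resolution and a pair $(P=P)$, so we have listed all indecomposable pairs other than the $(0\subset P_i)$. Thus $B$ is the algebra $B_\cQ$ of \cite{CFR}, and the indices $s$ are the vertices of its quiver.

\begin{definition}[{\cite[Definition 5.1]{CFR}}]
For an $A$-module $L$, the $B$-module $\wh L=\bigoplus_s\wh L_s$ is given by
\[
\wh L_s=\{\,u|_{P_s}\ :\ u\in\Hom(Q_s,L)\,\}\subset\Hom(P_s,L).
\]
A morphism of pairs $v:(P_t\subset Q_t)\to(P_s\subset Q_s)$ acts by $u|_{P_s}\mapsto(uv)|_{P_t}$. A homomorphism $g:L\to L'$ induces $\wh g:\wh L\to\wh{L'}$ by composition.
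\end{definition}

This is a $k$-linear functor, and $\wh L_{[i]}=L_i$. If $F\subset\wh L$ is a $B$-submodule, the spaces $F_{[i]}\subset L_i$ form an $A$-submodule $\res F$ of $L$.

The next lemma is known, see \cite[Remark 5.5]{CFR} and \cite[Section 3]{CFR2}. Its second part is a form of a theorem of Auslander \cite{A}, for which we include the short argument of Bongartz \cite{B}.

\begin{lem}\label{basic}
Let $L$ and $L'$ be $A$-modules.
\begin{enumerate}
\item If $g:L\to L'$ is injective (resp.\ surjective), then so is $\wh g$.
\item If $\dimv\wh L=\dimv\wh{L'}$, then $L\simeq L'$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $\Hom(P_s,-)$ preserves injections and $\Hom(Q_s,-)$ preserves surjections.

We have $\dim\wh L_{[i]}=[P_i,L]$ and $\dim\wh L_{[W]}=[Q_{[W]},L]-[W,L]$. So the hypothesis of (2) gives $[V,L]=[V,L']$, first for projective $V$ and then for all $V$. Let $g:L\to(L')^n$ be a map whose components form a basis of $\Hom(L,L')$, and let $C$ be its cokernel. In the exact sequence
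\[
0\to\Hom(C,T)\to\Hom((L')^n,T)\to\Hom(L,T),
\]
the last map is onto for $T=L'$. By comparing dimensions, it is also onto for $T=L$. Thus $g$ is a split injection. By the Krull--Schmidt theorem, $L$ and $L'$ are both zero or have a common indecomposable summand. Cancel this summand and use induction.
\end{proof}

By (1) we may regard $\wh U$ as a submodule of $\wh L$ whenever $U\subset L$.

Let $\ff=(f_s)_s$ be a dimension vector for $B$. The quiver Grassmannian $\Gr_\ff(\wh M)$ is a closed subscheme of $\prod_s\Gr_{f_s}(\wh M_s)$. Its points with values in a commutative $k$-algebra $R$ are the $R\otimes B$-submodules $F\subset R\otimes\wh M$ such that each $F_s$ is a direct summand of rank $f_s$ of the $R$-module $R\otimes\wh M_s$. As in \cite{CFR}, the variety $\Gr_\ee(M)$ to be desingularized carries its reduced structure, and so do its subvarieties.

By a \emph{test ring} we mean a finite dimensional commutative local $k$-algebra $R$; its maximal ideal is denoted by $\fm$. We can apply our functor to an $R\otimes A$-module by viewing it as an $A$-module. The result is an $R\otimes B$-module by functoriality, and $\wh{R\otimes L}=R\otimes\wh L$ by linearity.

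We use the infinitesimal criterion in the following form \cite[Section 4]{H}: \emph{a scheme $Y$ of finite type over $k$ is smooth if and only if $Y(R')\to Y(R)$ is surjective for every surjection $R'\to R$ of test rings.}

\section{The submodules of $\wh M$}\label{s3}

Fix $M$ and $\ff$ such that $\Gr_\ff(\wh M)$ is non-empty, and put
\[
(P\subset Q)=\bigoplus_s(P_s\subset Q_s)^{f_s},\qquad X=Q/P.
\]
Let $q:Q\to X$ be the projection.

Let $R$ be a test ring and $F$ an $R$-point of $\Gr_\ff(\wh M)$. Choose an $R$-basis of each $F_s$, and write each basis vector as the restriction to $P_s$ of a homomorphism $Q_s\to R\otimes M$. These homomorphisms are the components of a single map $u:Q\to R\otimes M$. Extend $u$ and $q$ by $R$-linearity and define the $R\otimes A$-module
\begin{equation}\label{defE}
E=\im\bigl((u,q):R\otimes Q\longrightarrow(R\otimes M)\oplus(R\otimes X)\bigr).
\end{equation}
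Note that $E$ projects onto $R\otimes X$.

\begin{prop}\label{key}
Inside $(R\otimes\wh M)\oplus(R\otimes\wh X)$ we have $\wh E\cap(R\otimes\wh M)=F$. Consequently, there is an exact sequence
\begin{equation}\label{seq}
0\to F\to\wh E\to R\otimes\wh X\to 0.
\end{equation}
\end{prop}

\begin{proof}
Fix an index $t$. Since $Q_t$ is projective, the elements of $\wh E_t$ are the restrictions $(uv,qv)|_{P_t}$ with $v\in\Hom(Q_t,R\otimes Q)$. The second component vanishes if and only if $v(P_t)\subset R\otimes P$. Expanding $v$ in a $k$-basis of $R$, we see that this happens if and only if $v$ is an $R$-linear combination of morphisms of pairs $(P_t\subset Q_t)\to(P\subset Q)$. As $v$ runs through these combinations, $(uv)|_{P_t}$ runs through the $t$-component of the $R\otimes B$-module generated by the chosen basis vectors. That module is $F$, which proves the first claim. The last map in \eqref{seq} is onto by Lemma \ref{basic}(1).
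\end{proof}

Next we show that only the embedding of $E$ depends on $F$, and not its isomorphism class.

\begin{prop}\label{constant}
There is an $A$-module $Z$ with $\dimv\wh Z=\ff+\dimv\wh X$ such that, for all $R$, $F$ and $u$ as above,
\begin{enumerate}
\item the induced map $E/\fm E\to M\oplus X$ is injective;
\item $E\simeq R\otimes Z$ as $R\otimes A$-modules.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Z$ be the module \eqref{defE} attached to one $k$-point of $\Gr_\ff(\wh M)$. Then $\dimv\wh Z=\ff+\dimv\wh X$ by \eqref{seq}. Now let $R$, $F$ and $u$ be arbitrary and put $r=\dim_kR$. By \eqref{seq} again, $\dimv\wh E=r\cdot\dimv\wh Z$, with dimensions taken over $k$. So Lemma \ref{basic}(2) gives
\begin{equation}\label{power}
E\simeq Z^r\quad\text{as $A$-modules.}
\end{equation}

At the indices $[i]$, Proposition \ref{key} says that $E\cap(R\otimes M)=\res F$. As $E$ projects onto $R\otimes X$, the quotient of $R\otimes(M\oplus X)$ by $E$ is $(R\otimes M)/\res F$, which is free over $R$. Hence $E$ is a direct summand over $R$. This proves (1) and shows that $E$ is free over $R$. It also identifies $E/\fm E$ with the image of the reduction of $(u,q)$ modulo $\fm$. This image is the module \eqref{defE} attached to the $k$-point $F/\fm F$, so $E/\fm E\simeq Z$ by the case $r=1$ of \eqref{power}.

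Since $E$ is free over $R$, a composition series of $\fm$ induces a filtration of $\fm E$ with $r-1$ factors, each isomorphic to $E/\fm E\simeq Z$. Thus, in the exact sequence
\[
0\to\Hom(Z,\fm E)\to\Hom(Z,E)\to\Hom(Z,E/\fm E),
\]
the first space has dimension at most $(r-1)[Z,Z]$. The second has dimension $r[Z,Z]$ by \eqref{power}, and the third has dimension $[Z,Z]$. So the last map is onto. Lift an isomorphism $Z\to E/\fm E$ to $E$ and extend it to an $R$-linear map $R\otimes Z\to E$. This map is surjective by Nakayama's lemma, and hence bijective by \eqref{power}.
\end{proof}

\section{Proof of the desingularization theorem}\label{s4}

\begin{thm}\label{smooth}
For all $M$ and $\ff$, the scheme $Y=\Gr_\ff(\wh M)$ is either empty, or smooth and irreducible.
\end{thm}

\begin{proof}
Suppose that $Y$ is non-empty, and take $X$ and $Z$ as in Section \ref{s3}. Consider the open subset
\[
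\Omega=\{\,(a,b)\ :\ (a,b)\text{ is injective and $b$ is surjective}\,\}
\]
of the vector space $\Hom(Z,M\oplus X)$. By Lemma \ref{basic}(1), at each point of $\Omega$ the map $\wh b:\wh Z\to\wh X$ is surjective and $\wh a$ is injective on its kernel. Both maps depend linearly on $(a,b)$. So the kernels of $\wh b_s$ form a vector bundle on $\Omega$ of rank $\dim\wh Z_s-\dim\wh X_s=f_s$, and $\wh a_s$ embeds it as a subbundle of the trivial bundle with fibre $\wh M_s$. As $\wh a$ and $\wh b$ are $B$-linear, we obtain a morphism
\[
\varphi:\Omega\to Y,\qquad\varphi(a,b)=\wh a(\Ker\wh b\,).
\]
The same formula describes $\varphi$ on $R$-points, because the kernel of a surjection of vector bundles commutes with base change.

We claim that $\Omega(R)\to Y(R)$ is surjective for every test ring $R$. Given $F\in Y(R)$, Proposition \ref{constant}(2) provides an $R\otimes A$-linear map
\[
(a,b):R\otimes Z\ \simeq\ E\ \subset\ R\otimes(M\oplus X),
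\]
that is, an $R$-point of $\Hom(Z,M\oplus X)$. Its reduction modulo $\fm$ is injective by Proposition \ref{constant}(1), and $b$ is surjective. Hence $(a,b)\in\Omega(R)$. By Proposition \ref{key}, $\varphi(a,b)=\wh E\cap(R\otimes\wh M)=F$, as claimed.

For $R=k$, the claim shows that $Y$ is the image of the irreducible variety $\Omega$, so it is irreducible. If $R'\to R$ is a surjection of test rings, then $\Omega(R')\to\Omega(R)$ is surjective, since $\Omega$ is open in a vector space. So the composition $\Omega(R')\to\Omega(R)\to Y(R)$ is surjective. It factors through $Y(R')$, so $Y$ is smooth.
\end{proof}

Now let $N$ be an $A$-module of dimension vector $\ee$ which embeds into $M$, and let $\cS_{[N]}\subset\Gr_\ee(M)$ be the set of submodules isomorphic to $N$. Projection to the factors with indices $[i]$ defines the morphism of \cite[Section 7]{CFR},
\[
\pi_{[N]}:\Gr_{\dimv\wh N}(\wh M)\to\Gr_\ee(M),\qquad F\mapsto\res F.
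\]
The remaining steps follow the outline given there, beginning with the fibres.

\begin{prop}\label{fibre}
For every $U\in\Gr_\ee(M)$ we have
\[
\pi_{[N]}^{-1}(U)=\{\,F\in\Gr_{\dimv\wh N}(\wh M)\ :\ \wh U\subset F\,\}\simeq\Gr_{\dimv\wh N-\dimv\wh U}(\wh M/\wh U).
\]
\end{prop}

\begin{proof}
Every map $Q_s\to U$ is a sum of compositions $Q_s\to P_i\to U$, and every map $Q_s\to P_i$ is a morphism of pairs $(P_s\subset Q_s)\to(P_i=P_i)$. So the $B$-module $\wh U$ is generated by the spaces $\wh U_{[i]}=U_i$. Therefore $\wh U\subset F$ if and only if $U_i\subset F_{[i]}$ for all $i$. Both spaces have dimension $e_i$, so this means $U=\res F$. The same argument applies to $R$-points, and the isomorphism is $F\mapsto F/\wh U$.
\end{proof}

\begin{thm}\label{main}
Let $N$ be any $A$-module which embeds into $M$.
\begin{enumerate}
\item $\Gr_{\dimv\wh N}(\wh M)$ is smooth and irreducible.
\item $\pi_{[N]}$ is a projective morphism.
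\item The image of $\pi_{[N]}$ is $\overline{\cS_{[N]}}$, and $\cS_{[N]}$ is open in it.
\item $\pi_{[N]}$ restricts to an isomorphism $\pi_{[N]}^{-1}(\cS_{[N]})\to\cS_{[N]}$, with inverse $U\mapsto\wh U$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{fibre}, the fibre over $U\in\cS_{[N]}$ is the single point $\wh U$. So the source is non-empty, and (1) follows from Theorem \ref{smooth}. Part (2) holds because source and target are projective. Hence the image $C$ of $\pi_{[N]}$ is closed and irreducible, and it contains $\cS_{[N]}$.

For $U\in C$ we have $\dimv\wh U\le\dimv\wh N$ componentwise, by Proposition \ref{fibre}. By Lemma \ref{basic}(2), equality holds exactly when $U\in\cS_{[N]}$. For each $s$, the spaces $\Hom(Q_s,U)$ form a vector bundle on $C$, namely a direct sum of tautological bundles. Restriction to $P_s$ maps it to the trivial bundle with fibre $\wh M_s$, with image $\wh U_s$ at the point $U$. Thus $\cS_{[N]}$ is the locus in $C$ where all these bundle maps attain their largest rank. It is therefore open in $C$, and hence dense. This proves (3).

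On the reduced variety $\cS_{[N]}$ the bundle maps have constant rank, so their images are subbundles and $U\mapsto\wh U$ is a morphism $\cS_{[N]}\to\pi_{[N]}^{-1}(\cS_{[N]})$. It is inverse to $\pi_{[N]}$ on points, and both varieties are reduced. This proves (4).
\end{proof}

The variety $\Gr_\ee(M)$ is the disjoint union of finitely many sets $\cS_{[N]}$. By the theorem, each of them is irreducible and open in its closure. So every irreducible component of $\Gr_\ee(M)$ equals $\overline{\cS_{[N]}}$ for exactly one class $[N]$.

\begin{definition}\label{generic}
Let $\gsub_\ee(M)$ be the set of classes $[N]$ such that $\overline{\cS_{[N]}}$ is an irreducible component of $\Gr_\ee(M)$. These are the \emph{generic subrepresentation types}.
\end{definition}

By a desingularization we mean a projective morphism from a smooth variety which is an isomorphism over a dense open subset whose preimage is dense.

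\begin{cor}\label{desing}
For all $M$ and $\ee$, the maps $\pi_{[N]}$ define a desingularization
\[
\pi:\bigsqcup_{[N]\in\gsub_\ee(M)}\Gr_{\dimv\wh N}(\wh M)\longrightarrow\Gr_\ee(M).
\]
In particular, if $\Gr_\ee(M)$ is irreducible with generic type $[N]$, then $\pi_{[N]}$ is a desingularization.
\end{cor}

\begin{proof}
By Theorem \ref{main}, the source is smooth and $\pi$ is projective. For $[N]$ generic, remove from $\cS_{[N]}$ the points lying on other irreducible components. What remains is open in $\Gr_\ee(M)$ and dense in $\overline{\cS_{[N]}}$. By the theorem, its preimage under $\pi$ is a dense open subset of $\Gr_{\dimv\wh N}(\wh M)$ which maps isomorphically onto it. Now take the union over all generic $[N]$.
\end{proof}

\begin{rem}
Corollary 7.7 of \cite{CFR} uses the closure of the set $\cS_{[\wh N]}$ of submodules of $\wh M$ isomorphic to $\wh N$. This set contains $\pi_{[N]}^{-1}(\cS_{[N]})$, so its closure is all of $\Gr_{\dimv\wh N}(\wh M)$. Hence the map there coincides with the map $\pi$ above, and Corollary \ref{desing} is also the statement conjectured in \cite[Remark 7.8]{CFR}.
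\end{rem}

\begin{rem}
We never used that the modules $P_s$ are projective. The proofs therefore apply without change to any basic finite dimensional algebra $A$ of finite representation type, with $P_{[W]}$ the kernel of a projective cover $Q_{[W]}\to W$. In that setting $\wh M$ is the module $c(M)$ of \cite{CBS}, whose projective quotient algebra is a quotient of $B$. We thus recover \cite[Theorem 1.4]{CBS}, together with the irreducibility of all non-empty quiver Grassmannians of $c(M)$.
\end{rem}

\section{Examples}\label{s5}

Let $\cQ$ be the quiver $1\xrightarrow{\alpha}2$, with simple modules $S_1$ and $S_2=P_2$. The indices are $[1]$, $[S_1]$, $[2]$, and $\wh L=(L_1\to\im L_\alpha\to L_2)$.

\subsection{A blowup of the plane}
We compute the parametrization $\varphi$ for the example in \cite[Section 8.2]{CFR}. Here $M_\alpha:k^3\to k^2$ forgets the last coordinate, $N=P_1\oplus S_2$, and $\ff=\dimv\wh N=(1,1,2)$. We find $X=S_1$ and $Z=P_1\oplus S_1\oplus S_2$.

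A map $a:Z\to M$ sends generators of the three summands to vectors $(x,y,z)\in M_1$, $(0,0,\lambda)\in M_1$ and $w\in M_2$. A map $b:Z\to X$ is given by scalars $\beta$ and $\gamma$ on the first two summands. The pair $(a,b)$ lies in $\Omega$ exactly when $(x,y)$ and $w$ are linearly independent, $(\lambda,\gamma)\neq0$ and $(\beta,\gamma)\neq0$. Recording the lines $F_{[1]}$ and $F_{[S_1]}$, we get
\[
\varphi(a,b)=\bigl((\gamma x:\gamma y:\gamma z-\beta\lambda),\,(x:y)\bigr)\in\mathbf{P}^2\times\mathbf{P}^1 .
\]
The image is the blowup of $\Gr_{(1,2)}(M)=\mathbf{P}^2$ at $(0:0:1)$, and the locus $\gamma=0$ maps onto the exceptional curve.

\subsection{Two lines}
Let $M_\alpha:k^2\to k^2$ have rank one, and let $\ee=(1,1)$. Then $\Gr_\ee(M)$ is the union of the projective lines $\{U_1=\Ker M_\alpha\}$ and $\{U_2=\im M_\alpha\}$, which meet in one point. The generic types are $S_1\oplus S_2$ and $P_1$, with $\dimv\wh N=(1,0,1)$ and $(1,1,1)$ respectively. Both Grassmannians of $\wh M$ are projective lines, and $\pi$ separates the two components.

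Here $\cS_{[S_1\oplus S_2]}$ is the whole first line, so it is not open in $\Gr_\ee(M)$. The openness required of a generic stratum in \cite[Definition 7.3]{CFR} should therefore be read as openness in an irreducible component, which is Definition \ref{generic}. Theorem \ref{main} does not depend on this convention, since it holds for every $N\subset M$.

\end{document}
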